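\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[A short proof of formality]{A short proof of formality for $k$-connected manifolds of dimensions $4k+3$ and $4k+4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Cavalcanti's theorem that a closed orientable $k$-connected manifold of dimension $4k+3$ or $4k+4$ with $b_{k+1}=1$ is formal. We extend integration to a suitable linear form on a model, divide by the radical of the resulting pairing and count dimensions. Neither $s$-formality nor homotopy transfer is needed. The method also gives his results on manifolds with a hard Lefschetz property.
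\end{abstract}

\maketitle

\section*{Introduction}

Closed orientable $k$-connected manifolds are formal up to dimension $4k+2$, by a theorem of Miller \cite{Mi}, and may fail to be formal in every higher dimension \cite{DR}. Cavalcanti found that two more dimensions are gained when the first nontrivial Betti number is one.

\begin{theorem}[Cavalcanti \cite{Ca}]\label{T:main}
Let $M$ be a closed orientable $k$-connected manifold of dimension $n=4k+3$ or $n=4k+4$. If $b_{k+1}(M)=1$, then $M$ is formal.
\end{theorem}

The original proof, and its shorter version in \cite{FM3}, reduce the statement to the $s$-formality theorem of Fern\'andez and Mu\~noz \cite[Theorem 3.1]{FM1}. Most of the work lies in that theorem, which is proved by a double induction that corrects the generators of degree at least $n/2$ one at a time. Crowley and Nordstr\"om's classification by the Bianchi--Massey tensor \cite{CN} covers these dimensions for $k\geq1$, except $n=8$. Fiorenza and L\^e \cite{FL} gave another proof for $k\geq 1$. They use Hodge theory to transfer a $C_\infty$-structure to cohomology and show that its higher operations vanish, and they rely on Kadeishvili's theory to pass from there to formality.

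Here we use only the existence of the minimal model and Poincar\'e duality. The point is that integration is prescribed only on the \emph{closed} elements of a model, so we are free to choose its values on the others. We choose them so that, up to the middle degree, a complement of the closed elements pairs trivially with everything. The quotient by the radical of the pairing is then no larger than the cohomology up to the middle degree, and by duality in every degree. This makes the quotient map the required formality map. Generators above the middle degree are never examined, and for $k\geq1$ there is no induction.

The quotient is the one by the ideal of ``orphans'' of Lambrechts and Stanley \cite[\S\S3--4]{LS}, who construct Poincar\'e duality models with it. They also choose the linear form so as to make given elements orphans, and use duality to halve the range of degrees. The same quotient appears in \cite{FKLS,FL}. Our criterion, Proposition \ref{P:criterion}, is a relative of those in \cite[Theorem 4.1]{DGMS} and \cite{FM1}, and the observation that the square of an even generator is not a zero divisor is already used in \cite{Ca,FM3}. What we add is that a good choice of the linear form makes the quotient equal to the cohomology, so that a dimension count replaces the machinery above.

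This paper has four sections. Section \ref{S:criterion} proves the criterion, and Section \ref{S:main} deduces Theorem \ref{T:main} for $k\geq1$, which is the setting of the minimal models in \cite{Ca}. The other two sections are supplements. Section \ref{S:zero} treats $k=0$, and Section \ref{S:lefschetz} applies the criterion to manifolds with a hard Lefschetz property.

\section{Models and a criterion for formality}\label{S:criterion}

Throughout, $M$ is a closed connected oriented $n$-manifold and $H=H^\bullet(M,\RR)$. A DGA is a non-negatively graded, graded commutative differential algebra over $\RR$, and $\Lambda V$ is the free graded commutative algebra on $V$.

By Sullivan's theory, $M$ has a \emph{minimal model}: a DGA $\mc M=(\Lambda V,d)$ with a quasi-isomorphism to the de Rham algebra, in which $dV$ consists of decomposable elements. If $M$ is $(r-1)$-connected with $r\geq2$, then each $V^j$ is finite dimensional, $V^j=0$ for $j<r$, and $V^r\cong H^r$ \cite[Proposition 12.2]{FHT}.

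\begin{definition}
A \emph{model} of $M$ is a DGA $A$ with a quasi-isomorphism $\mc M\to A$. The manifold is \emph{formal} if $(H,0)$ is a model of it.
\end{definition}

For a model $A$ we identify $H(A)$ with $H$ and write $Z$ for the closed elements. Integration defines a linear form $\int$ on $Z^n$, whose kernel consists of the exact elements. By Poincar\'e duality, the pairing $\int xy$ between $H^j$ and $H^{n-j}$ is nondegenerate.

\begin{proposition}\label{P:criterion}
Let $A$ be a model of $M$ and $B\subset A$ a graded subspace such that
\begin{enumerate}
\item $A^j=Z^j+B^j$ for $j\leq n/2$;
\item every closed element of degree $n$ in the ideal $BA$ is exact.
\end{enumerate}
Then $M$ is formal.
\end{proposition}

\begin{proof}
By (2), there is a linear form $\tau:A\to\RR$ which equals $\int$ on $Z^n$, vanishes on $BA$, and vanishes in all degrees other than $n$. In particular $\tau\circ d=0$. Let
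$$N=\{x\in A:\ \tau(xy)=0\text{ for all }y\in A\}.$$
This is a graded ideal containing $B$. It is stable under $d$, because $\tau(dx\cdot y)=\pm\tau(x\cdot dy)$. So $Q=A/N$ is a DGA, and by construction $\tau$ pairs $Q^j$ and $Q^{n-j}$ nondegenerately.

The map $H\to H(Q)$ is injective. Indeed, if a closed element $z$ lies in $N+dA$, then $\tau(zz')=0$ for every closed $z'$, so $z$ is exact by Poincar\'e duality.

For $j\leq n/2$, condition (1) shows that $Z^j\to Q^j$ is onto, and that it kills $dA^{j-1}=dB^{j-1}\subset N$. Hence $\dim Q^j\leq\dim H^j$ for $j\leq n/2$. Since $Q$ and $H$ both satisfy duality, this inequality holds for every $j$. Therefore
$$\dim H^j\leq\dim H^j(Q)\leq\dim Q^j\leq\dim H^j$$
for every $j$, and all these are equalities. Thus $Q$ has zero differential and $A\to Q\cong H$ is a quasi-isomorphism.
\end{proof}

We also need a standard way of removing a generator.

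\begin{lemma}\label{L:remove}
Let $A$ be a model of $M$ and $b\in A$ an element of odd degree. If multiplication by $db$ is injective on $A/bA$, then $A/(b,db)$ is a model of $M$.
\end{lemma}

\begin{proof}
If $d(bx)=db\cdot x-b\,dx$ vanishes, then $x\in bA$, and so $bx=0$ because $b^2=0$. Thus $d$ is injective on $bA$. It follows that the closed elements of the ideal $(b,db)=bA+d(bA)$ are exactly those of $d(bA)$. The ideal is therefore acyclic, and the quotient map is a quasi-isomorphism.
\end{proof}

\section{Beyond Miller's bound}\label{S:main}

We first find a model whose differential vanishes below the middle degree. In odd dimensions nothing else is required. In even dimensions we must also look at the middle degree itself.

\begin{proof}[Proof of Theorem \ref{T:main} for $k\geq1$]
Put $r=k+1\geq2$, so that $n=4r-1$ or $n=4r$, and let $a$ span $V^r$. The decomposable elements of $\mc M$ have degree at least $2r$, and those of degree $2r$ are multiples of $a^2$. So $d$ vanishes in degrees below $2r-1$ and maps $\mc M^{2r-1}=V^{2r-1}$ into $\RR a^2$.

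If this last map is zero, let $A=\mc M$. Otherwise $r$ is even and there is a generator $b$ with $db=a^2$. As $a$ is an even generator of the free algebra $\mc M/b\mc M$, Lemma \ref{L:remove} applies, and we let $A=\mc M/(b,a^2)$. In both cases $A$ is a model with $d=0$ in degrees below $2r$, and as an algebra
$$A=P\otimes\Lambda W,\qquad P=\Lambda(a)\ \text{ or }\ P=\RR[a]/(a^2),$$
where $W$ lies in degrees greater than $r$ and $dW$ is decomposable.

If $n=4r-1$, Proposition \ref{P:criterion} applies with $B=0$, and $M$ is formal.

Let $n=4r$. We have $A^{2r}=\RR a^2\oplus W^{2r}$, where $a^2$ may be zero. Let $B$ be a complement of the closed elements in $W^{2r}$, with basis $c_1,\dots,c_p$. Condition (1) of Proposition \ref{P:criterion} holds. The decomposable elements of degree $2r+1$ form the space $aW^{r+1}$, so
$$dc_i=a\,x_i,\qquad\text{with }x_1,\dots,x_p\in W^{r+1}\text{ linearly independent}.$$
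An element $y$ of degree $n$ in $BA$ lies in $B\cdot A^{2r}$. It is thus a polynomial in the even generators $c_i$, with closed coefficients and no constant term, and
$$dy=\sum_i a\,x_i\,u_i,\qquad u_i=\frac{\partial y}{\partial c_i}\in A^{2r}.$$
Suppose that $dy=0$. The $x_i$ are independent generators of degree $r+1<2r$, and no generator of that degree occurs in any $au_j$. Hence $au_i=0$ for every $i$. Multiplication by $a$ is injective on $\RR a^2\oplus W^{2r}$, since $a^2\neq0$ only when $P=\RR[a]$. So every $u_i$ vanishes and $y=0$. This proves condition (2), and $M$ is formal.
\end{proof}

\begin{remark}
One can see where the argument fails for $b_{k+1}=2$. For odd $r$, the nonformal $S^{2r-1}$-bundle over $S^r\times S^r$ of \cite[Example 1]{Ca} has minimal model $\Lambda(a_1,a_2,b)$ with $db=a_1a_2$. Here $db$ is a zero divisor, and the fundamental class $a_1a_2b$ lies in the ideal generated by $b$.
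\end{remark}

\section{The case $k=0$}\label{S:zero}

When $k=0$ the differentials of the generators of middle degree may involve one another. We then correct these generators by closed elements, an idea taken from the proof of \cite[Theorem 3.1]{FM1}. We need it in the middle degree only.

\begin{proposition}\label{P:middle}
Let $n=2m$ and let $A$ be a model of $M$ which, as an algebra, is $L\otimes\Lambda W$. Assume that $L^0=\RR$, $dL=0$, $Z^m=L^m$, and that $W$ lies in degrees at least $m$. Assume also that $W^m$ has a finite or countable basis $c_1,c_2,\dots$ with each $dc_i$ in the subalgebra generated by $L$ and $c_1,\dots,c_{i-1}$. Then $M$ is formal.
\end{proposition}

\begin{proof}
Put $B_i=\operatorname{span}\{c_1,\dots,c_i\}$ and $J_i=B_i\cdot(Z^m+B_i)$, with $J_0=0$. We change each $c_i$ in turn by an element of $Z^m$, which preserves the hypotheses, so that the closed elements of $J_i$ become exact. Proposition \ref{P:criterion} then applies with $B=\bigcup B_i$.

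Suppose this has been done for $J_{i-1}$. An element of $J_i$ has the form
$$y=\lambda c_i^2+c_iu+y',\qquad \lambda\in\RR,\quad u\in Z^m+B_{i-1},\quad y'\in J_{i-1},$$
where we take $\lambda=0$ if $m$ is odd. The coefficient of $c_i$ in $dy$ is $\pm d(2\lambda c_i+u)$. So if $y$ is closed, then $\lambda=0$ and $u\in Z^m$. By the inductive hypothesis, $\int y$ is then a linear function of $u$ alone. Since $Z^m=H^m$, Poincar\'e duality gives $z\in Z^m$ with $\int y=\int zu$ for all closed $y\in J_i$. After replacing $c_i$ by $c_i-z$, the closed elements of $J_i$ are the elements $y-zu$, and these are exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} for $k=0$]
We use only that $\Lambda^2H^1\to H^2$ is injective, which is trivial when $b_1=1$. Recall Sullivan's construction of the minimal model, in which a given degree may now contain infinitely many generators (see \cite[\S14]{FHT}). One starts from $\Lambda H^1$ with zero differential, and by injectivity no other generator of degree one is needed. If $n=3$, Proposition \ref{P:criterion} therefore applies with $B=0$.

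Next one adjoins closed generators of degree two, to obtain an algebra $L$ with $L^2\cong H^2$. Further generators $c_1,c_2,\dots$ of degree two are adjoined in successive finite rounds. The differentials in each round represent a basis of the kernel of the map from the third cohomology of the preceding algebra to $H^3$. In particular the $dc_i$ are linearly independent, so $Z^2=L^2$. All remaining generators have degree at least three. If $n=4$, Proposition \ref{P:middle} applies.
\end{proof}

This case was obtained from $s$-formality in \cite[Proposition 4.1]{FM2}.

\section{Manifolds with a hard Lefschetz property}\label{S:lefschetz}

The same tools prove the second theorem of \cite{Ca}. For $b_{k+1}=3$, Cavalcanti showed that the Massey products vanish uniformly. We prove the stronger conclusion of formality, which is due to Crowley and Nordstr\"om \cite[Theorem 1.14]{CN} (see also \cite{Le}). The linear algebra in that case is a form of theirs.

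\begin{theorem}[\cite{Ca,CN}]\label{T:lefschetz}
Let $M$ be a closed orientable $k$-connected manifold of dimension $n=4k+3$ or $4k+4$. Suppose that multiplication by some $\varphi\in H^{n-2k-2}$ maps $H^{k+1}$ isomorphically onto $H^{n-k-1}$. If $b_{k+1}=2$, or if $n=4k+3$ and $b_{k+1}=3$, then $M$ is formal.
\end{theorem}

\begin{proof}
Put $r=k+1$. The hypothesis says that the bilinear form $\int\varphi xy$ on $H^r$ is nondegenerate. If $k=0$ it is skew, so $b_1=2$ and $\Lambda^2H^1\to H^2$ is injective; this case was settled in Section \ref{S:zero}.

Let $k\geq1$, and represent $\varphi$ by a closed element of $\mc M$. Write $S=V^r\cdot V^r\subset\mc M^{2r}$ and let $S_0$ be the hyperplane $\{q\in S:\int\varphi q=0\}$. As before, $d$ vanishes in degrees below $2r-1$. Let $b_1,\dots,b_p$ be a basis of a complement of the closed elements in $V^{2r-1}$. The elements $q_i=db_i$ are linearly independent, and they lie in $S_0$ because they are exact.

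\smallskip
\emph{The case $\dim H^r=2$.} If $r$ is odd, then $S_0=0$ and $p=0$. If $r$ is even, $S_0$ is a plane of binary quadratic forms, so $p\leq2$. When $p=2$, the forms $q_1,q_2$ are coprime: a common linear factor $\ell$ would give $S_0=\ell V^r$, contradicting nondegeneracy. So $q_2$ is not a zero divisor in $\Lambda V^r/(q_1)$. In every case we may apply Lemma \ref{L:remove} to each $b_i$ in turn. We obtain a model which is free over $\Lambda V^r/(q_1,\dots,q_p)$ and has $d=0$ in degrees below $2r$. If $n=4r-1$, Proposition \ref{P:criterion} applies with $B=0$. If $n=4r$, Proposition \ref{P:middle} applies, with $L$ generated by the closed elements of degree at most $2r$. Indeed, the differentials of the other generators of degree $2r$ are decomposable, and hence lie in $L$.

\smallskip
\emph{The case $\dim H^r=3$, $n=4r-1$.} Nondegeneracy forces $r$ to be even. We claim that multiplication $\Sym^2S_0\to\Sym^4V^r$ is injective. Both spaces have dimension $15$, so it suffices to check surjectivity, and we may do so over $\mathbb C$. In an orthonormal basis $x_1,x_2,x_3$, the space $S_0$ is spanned by the $x_ix_j$ and $x_i^2-x_j^2$ with $i\neq j$. Up to permutations, the quartic monomials are $(x_1x_2)^2$, $(x_1x_2)(x_1x_3)$ and
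\begin{align*}
x_1^3x_2&=x_1x_2(x_1^2-x_3^2)+(x_1x_3)(x_2x_3),\\
x_1^4&=(x_1^2-x_2^2)(x_1^2-x_3^2)+(x_1x_2)^2+(x_1x_3)^2-(x_2x_3)^2.
\end{align*}
This proves the claim.

An element of degree $n$ in the ideal generated by the $b_i$ is uniquely of the form $y=\sum b_iu_i$ with $u_i\in S\oplus V^{2r}$, and $dy=\sum q_iu_i-\sum b_i\,du_i$. No $du_i$ involves a generator of degree $2r$, and the $q_i$ are independent. So $y$ is closed if and only if all $u_i$ lie in $S$ and $\sum q_iu_i=0$.

Suppose that $y$ is closed and all $u_i$ lie in $S_0$. By the claim, the tensor $\sum q_i\otimes u_i$ is skew. Hence $y$ is a combination of the elements $b_jq_i-b_iq_j=d(b_ib_j)$, and is exact. It follows that there are constants $\lambda_i$ with $\int y=\sum\lambda_i\int\varphi u_i$ for all closed $y$. Now $\varphi$ has degree $2r-1$, and the closed elements of degree $n$ in the ideal generated by the $b_i-\lambda_i\varphi$ are the elements $y-\sum\lambda_i\varphi u_i$ with $y$ closed. These are exact, so Proposition \ref{P:criterion} applies with $B=\operatorname{span}\{b_i-\lambda_i\varphi\}$.
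\end{proof}

\end{document}
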